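\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\coeff}{coeff}
\newcommand{\nor}{\mathrm{nor}}
\newcommand{\topic}[1]{\medskip\noindent{\textbf{\sffamily #1}}}

\title[Boundedness of Stein degree]{A short proof of the boundedness of Stein degree
on log Calabi-Yau fibrations}
\author{Claude}
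\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar and Qu proved that, on a generalised log Calabi-Yau fibration of relative
dimension $d$, a horizontal boundary component with coefficient $\ge t$ meets a general
fibre in boundedly many irreducible components. We give a short proof, which yields a
bound of the form $C_d/t$. Its ingredients are the minimal model program, divisorial
adjunction, and the boundedness of $\frac12$-lc Fano varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, the ground field is algebraically closed and has characteristic zero.

\topic{Stein degree of boundary divisors.}
The \emph{Stein degree} $\sdeg(S/Z)$ of a surjective projective morphism $S\to Z$ is the
degree of the finite part of its Stein factorisation. For the normalisation $S^{\nor}$ of
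a variety $S$, it counts the irreducible components of a general fibre of $S\to Z$.
In his construction of moduli of stable minimal models, Birkar bounded the Stein degree
of lc centres of log Calabi-Yau fibrations, and he conjectured a bound for horizontal
boundary components with coefficient bounded away from zero
\cite[Theorem 1.15, Conjecture 1.16]{Bir22}. Birkar and Qu proved the conjecture in the
following stronger form.

\begin{theorem}[{\cite[Theorem 1.3]{BQ25}}]\label{t-BQ}
Let $d\in\NN$ and $t\in(0,1]$. If $(X,B+\bM)\to Z$ is a generalised log Calabi-Yau
fibration of relative dimension $d$, then every horizontal$/Z$ component $S$ of $B$ with
$\coeff_SB\ge t$ has $\sdeg(S^{\nor}/Z)$ bounded in terms of $d$ and $t$.
\end{theorem}

\topic{Main results $\cH(d)$ and $\cV(d)$.}
We prove Theorem~\ref{t-BQ} by a single induction on $d$. The quantity that the induction
controls is the product of the coefficient and the Stein degree.

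\begin{theorem}[$\cH(d)$]\label{t-H}
For every integer $d\ge0$ there is $C_d\in\NN$ with the following property.
If $(X,B+\bM)\to Z$ is a generalised log Calabi-Yau fibration of relative dimension
$\le d$, and $S$ is a horizontal$/Z$ irreducible component of $B$, then
\[ \coeff_SB\cdot\sdeg(S^{\nor}/Z)\le C_d. \]
\end{theorem}

Thus Theorem~\ref{t-BQ} holds with the bound $C_d/t$. To our knowledge the linear
dependence on $1/t$ is new. It cannot be improved.

\begin{example}
Let $X=\PP^1\times\PP^1\to Z=\PP^1$ be a projection, and let $S\subset X$ be a smooth
irreducible curve of degree $n\ge2$ over $Z$. Then $(X,\frac2nS)\to Z$ is a log
Calabi-Yau fibration and $\sdeg(S/Z)=n$. Products with abelian varieties give the same
numbers in every positive relative dimension.
\end{example}

The bound for vertical divisors plays no role in our proof of Theorem~\ref{t-H}.
We deduce it afterwards, with the same constants.

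\begin{theorem}[$\cV(d)$]\label{t-V}
Let $(X,B+\bM)\to Z$ be a generalised log Calabi-Yau fibration with $X$ of Fano type over
$Z$. Let $S$ be a vertical$/Z$ irreducible component of $B$ with image $T\subset Z$, and
put $d=\dim S-\dim T$. Then
\[ \coeff_SB\cdot\sdeg(S^{\nor}/T)\le C_d. \]
\end{theorem}

If $T$ is a divisor, then $d$ is the relative dimension of $X\to Z$, and we recover
\cite[Theorem 1.4]{BQ25}. For $T$ of higher codimension, boundedness is due to Jiang and
Qu \cite[Theorem 1.2]{JQ26}.

\topic{Earlier proofs.}
All the proofs of Theorem~\ref{t-BQ} that we know, ours included, use the minimal model
program (MMP) and Birkar's boundedness of Fano varieties \cite{Bir21}.
The proof in \cite{BQ25} also uses boundedness of complements, the canonical bundle
formula and toroidal geometry, and it establishes the vertical bound first.
The sequel \cite{BQ26} works over any field of characteristic zero and removes the
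toroidal geometry, but it still passes through the vertical bound.
The preprint \cite{OAI26} treats ordinary $\QQ$-pairs over any such field, and is the
closest to this paper. It uses bounded complements, bounded families of log resolutions
to control Galois orbits of valuations, and a further MMP when $S$ becomes vertical.
We use none of these additional tools, and we apply \cite{Bir21} only with
$\epsilon=\frac12$. We do not discuss non-closed ground fields.

Several of our steps come from these works. Running an MMP on $-S$, and then an MMP on the
canonical divisor of a higher model, is the strategy of \cite[\S6]{BQ25}.
That bigness of $S$ forces a horizontal component on the resulting Mori fibre space is
used in \cite{OAI26}. Lowering the dimension by adjunction and counting branches in
codimension two appears at the end of \cite[\S5]{BQ25} and in \cite{OAI26}.
Jiang and Qu \cite{JQ26} combine plt blow-ups with adjunction to bound the Stein degree of
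exceptional divisors, taking the theorems of \cite{BQ26} as input;
Proposition~\ref{p-local} is a quantitative variant of that mechanism.
The new point is Proposition~\ref{p-global}. It finds inside $S$ a centre to blow up,
and so allows the local mechanism to prove the horizontal theorem itself.

\topic{Structure of the paper.}
Section~\ref{s-pre} fixes notation and states the results that we quote.
Section~\ref{s-local} compares the Stein degree of a divisor with that of a subvariety of
it, assuming $\cH(d-1)$. Section~\ref{s-global} produces a subvariety of bounded Stein
degree. Section~\ref{s-main} proves
\[ \cH(d-1)\Longrightarrow\cH(d)\Longrightarrow\cV(d). \]

\topic{Sketch of the proof.}
An MMP on $-S$ reduces Theorem~\ref{t-H} to a Fano fibration on which $S$ is ample.
Let $\pi\colon Y\to X$ extract the divisors of log discrepancy $<\frac12$. An MMP on $K_Y$
ends with a Mori fibre space whose general fibres are bounded. This MMP may contract $S$
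or make it vertical, and these two cases account for most of the work in the earlier
proofs.

We follow $\pi^*S$ instead of $S$. It is big, so one of its components survives, is
horizontal, and hence has bounded Stein degree. If that component is $S$, we are done.
If not, its image $W$ in $X$ is a subvariety of $S$ of bounded Stein degree.
We then go back to $X$ and take a plt blow-up of $W$. The exceptional divisor is a log
Calabi-Yau fibration over $W$ of smaller relative dimension, and $S$ cuts out a horizontal
component of its boundary. Induction applies to that component.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s-pre}

Varieties are irreducible and quasi-projective, subvarieties are closed, and $\NN$ is the
set of positive integers. A \emph{contraction} is a projective morphism $f\colon X\to Z$
with $f_*\OO_X=\OO_Z$. A prime divisor on $X$ is \emph{horizontal$/Z$} if it dominates $Z$,
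and \emph{vertical$/Z$} otherwise. For pairs we follow \cite{KM98}, except that
$a(E,X,\Delta)$ denotes the \emph{log} discrepancy. A variety $X$ is \emph{$\epsilon$-lc}
if $a(E,X,0)\ge\epsilon$ for every prime divisor $E$ over $X$.

\subsection{Irreducible components of fibres}
Let $V\to Z$ be a dominant morphism of varieties. As in \cite{BQ25}, write $\nn(V/Z)$ for
the number of irreducible components of a general fibre. This is also the number of
irreducible components of the geometric generic fibre, and the absolute Galois group of
$K(Z)$ permutes the latter transitively. Moreover
\[ \nn(V/Z)=[k_V:K(Z)], \]
where $k_V$ is the algebraic closure of $K(Z)$ in $K(V)$; see
\cite[\S4.5 and (9.7.8)]{EGA}. In particular $\nn(V/Z)$ is a birational invariant.
If $V\to Z$ is projective, then $\nn(V/Z)=\sdeg(V^{\nor}/Z)$. So $\nn(V/Z)=1$ for a
contraction of normal varieties.

\begin{lemma}\label{l-tower}
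For dominant morphisms of varieties $U\to V\to Z$, we have
\[ \nn(V/Z)\le\nn(U/Z)\le\nn(U/V)\cdot\nn(V/Z). \]
The second inequality is an equality if $V\to Z$ is generically finite.
\end{lemma}

\begin{proof}
The first inequality holds because $k_V\subseteq k_U$. Write $k_U=k_V(\alpha)$.
As $k_V$ is algebraically closed in $K(V)$, the minimal polynomial of $\alpha$ over $k_V$
stays irreducible over $K(V)$. Hence $[k_U:k_V]=[K(V)(\alpha):K(V)]\le\nn(U/V)$.
In the generically finite case, $k_V=K(V)$ and $k_U$ is its algebraic closure in $K(U)$.
\end{proof}

\subsection{Generalised log Calabi-Yau fibrations}\label{ss-gpairs}
A \emph{generalised pair} $(X,B+\bM)$ over $Z$ is given by a normal variety $X$ projective
over $Z$, an $\RR$-divisor $B\ge0$, and a nef$/Z$ $\RR$-Cartier divisor $M$ on some
resolution $\mu\colon V\to X$, such that $K_X+B+\bM_X$ is $\RR$-Cartier, where
$\bM_X=\mu_*M$. It is \emph{generalised lc} (\emph{g-lc}) if the sub-pair $(V,B_V)$
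defined by $K_V+B_V+M=\mu^*(K_X+B+\bM_X)$ is sub-lc. It is a
\emph{generalised log Calabi-Yau fibration} if, in addition, $X\to Z$ is a contraction and
$K_X+B+\bM_X\sim_\RR0/Z$. We drop the word ``generalised'' when $M=0$.

We use three standard facts about a g-lc pair $(X,B+\bM)$.
\begin{enumerate}
\item It has a crepant model $(Y,B_Y+\bM)$ with $B_Y\ge0$ and with $Y$ $\QQ$-factorial and
klt, namely a $\QQ$-factorial generalised dlt model; see \cite[Lemma 4.5]{BZ16} and
\cite[\S2.13]{Bir19}.
\item If $X$ is $\QQ$-factorial, then $\bM_X$ is pseudo-effective$/Z$, being the pushdown
of a nef$/Z$ divisor. Also $(X,B)$ is lc, since $\mu^*\bM_X\ge M$ by the negativity lemma.
\item Suppose that $K_X+B+\bM_X\sim_\RR0/Z$, and let $X\dashrightarrow X'$ be an MMP$/Z$ on
any divisor. Then the pushdown $K_{X'}+B'+\bM_{X'}$ is also $\sim_\RR0/Z$, and the two
divisors have the same pullback to a common resolution. So $(X',B'+\bM)$ is g-lc.
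\end{enumerate}

\subsection{Minimal model program}
We need the extraction of divisors and the existence of Mori fibre spaces.

\begin{theorem}[{\cite[Corollary 1.4.3]{BCHM10}}]\label{t-extract}
Let $(X,\Delta)$ be an lc pair with $X$ klt. Given finitely many exceptional prime
divisors over $X$ of log discrepancy $<1$, there is a projective birational morphism
$Y\to X$, with $Y$ $\QQ$-factorial, whose exceptional divisors are exactly the given ones.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.3.3]{BCHM10}, \cite[Lemma 4.4(1)]{BZ16}}]\label{t-mfs}
Let $(X,B+\bM)$ be a g-lc pair over $Z$ with $X$ $\QQ$-factorial and klt.
If $K_X+B+\bM_X$ is not pseudo-effective$/Z$, then some MMP$/Z$ on this divisor ends with
a Mori fibre space $X'\to Z'$ over $Z$. Thus $\dim Z'<\dim X'$, $\rho(X'/Z')=1$, and
$-(K_{X'}+B'+\bM_{X'})$ is ample$/Z'$. This MMP is also an MMP for a klt pair, so $X'$ is
$\QQ$-factorial and klt.
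\end{theorem}

\subsection{Boundedness of Fano varieties}
By \cite[Theorem 1.1]{Bir21}, for fixed $\epsilon>0$ the $\epsilon$-lc Fano varieties of a
given dimension form a bounded family. We use only the following consequence.

\begin{lemma}\label{l-bab}
For every $d\in\NN$ there is $v_d\in\NN$ with the following property. If $F$ is a
$\frac12$-lc Fano variety with $1\le\dim F\le d$, and $0\le\Theta\sim_\QQ-K_F$, then the sum
of the coefficients of $\Theta$ is at most $v_d$.
\end{lemma}

\begin{proof}
Put $q=\dim F$. By boundedness, $F$ carries a very ample divisor $H$ with $H^q\le r$, where
$r\in\NN$ depends only on $d$. The intersection of $q-1$ general members of $|H|$ is a
smooth irreducible curve $C$ in the smooth locus of $F$. The sum of the coefficients of
$\Theta$ is at most
\[ \Theta\cdot C=-K_F\cdot C=(q-1)H^q+2-2g(C)\le(d-1)r+2.\qedhere \]
\end{proof}

\subsection{Divisorial adjunction}\label{ss-adj}
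The following holds over any algebraically closed field of characteristic zero; see
\cite[\S3]{Sho92}, \cite[16.6, 16.7]{K92} and \cite[5.50, 5.51]{KM98}.
Let $(Y,E+\Gamma)$ be a plt pair, where $E=\lfloor E+\Gamma\rfloor$ and
$\Gamma=\sum\gamma_iD_i$ is a $\QQ$-divisor with distinct prime components $D_i$.
Then $E$ is normal, and the different $\Gamma_E$ defines a klt pair $(E,\Gamma_E)$ with
\[ K_E+\Gamma_E\sim_\QQ(K_Y+E+\Gamma)|_E. \]
The coefficient in $\Gamma_E$ of a prime divisor $P$ on $E$ has the form
\[ p=1-\frac1m+\frac1m\sum k_i\gamma_i, \]
where $m\in\NN$, the $k_i$ are non-negative integers, and $k_i\ge1$ if $P\subset D_i$.
Since $p\le1$, we have $1-\sum k_i\gamma_i=m(1-p)\ge1-p$. Therefore
\begin{equation}\label{e-diff}
\sum_{D_i\supset P}\gamma_i\le\coeff_P\Gamma_E.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stein degree of divisors through a subvariety}\label{s-local}

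The existence of plt blow-ups goes back to Shokurov, Prokhorov and Kudryavtsev; see
\cite[Lemma 1]{Xu14} for closed points and \cite[\S2]{JQ26} for arbitrary centres.
For completeness we include the usual tie-breaking argument.

\begin{lemma}\label{l-plt}
Let $(X,\Delta)$ be a $\QQ$-factorial klt pair with rational coefficients, and let
$W\subset X$ be a subvariety of codimension $\ge2$. After shrinking $X$ around the generic
point of $W$, there are a $\QQ$-divisor $\Gamma\ge\Delta$ and a projective birational
morphism $g\colon Y\to X$, with $Y$ $\QQ$-factorial, such that
\begin{enumerate}
\item the set $E=g^{-1}(W)$ is a prime divisor, and $E\to W$ is a contraction;
\item $(Y,E+\Gamma_Y)$ is plt with $\lfloor\Gamma_Y\rfloor=0$, and
$K_Y+E+\Gamma_Y=g^*(K_X+\Gamma)$, where $\Gamma_Y$ is the birational transform of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a projective log resolution $\mu\colon V\to X$ of $(X,\Delta)$ on which the ideal of
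$W$ becomes an invertible ideal $\OO_V(-G)$. Then $G$ is exceptional and $-G$ is nef$/X$.
Shrink $X$ so that $X$ is affine, $W$ is smooth, and every component of $G$ maps onto $W$.
Let $E_1,\dots,E_r$ be the exceptional prime divisors of $\mu$, and put
$a_i=a(E_i,X,\Delta)>0$.

As $X$ is $\QQ$-factorial, there is an exceptional divisor $F\ge0$ with $-F$ ample
\cite[Lemma 2.62]{KM98}. For a small rational $\delta>0$, write
$N=G+\delta F=\sum n_iE_i$. Then $-N$ is ample, and the largest ratio $n_i/a_i$ is attained
at a component of $G$, say $E_1$. Increase $n_1$ slightly and then rescale $N$. In this way
we keep $-N$ an ample $\QQ$-divisor and arrange that
\[ n_1=a_1,\qquad n_i<a_i\quad\text{for }i>1. \]
Let $A$ be $\frac1m$ times a general member of $|-mN|$, for $m$ large and divisible, and put
$\Gamma=\Delta+\mu_*A$. Since $A+N\sim_\QQ0$, we have $\mu^*\mu_*A=A+N$. Hence
\[ \mu^*(K_X+\Gamma)=K_V+\mu_*^{-1}\Delta+A+\sum(1-a_i+n_i)E_i. \]
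The divisor added to $K_V$ has simple normal crossing support. Its coefficient is $1$ along
$E_1$ and $<1$ along every other component. So $(X,\Gamma)$ is lc, and $E_1$ is its only
lc place.

By Theorem~\ref{t-extract}, there is a morphism $g\colon Y\to X$ whose only exceptional
divisor $E$ corresponds to $E_1$. Then (2) holds. As $X$ is $\QQ$-factorial, $E$ is the
whole exceptional locus of $g$ \cite[Corollary 2.63]{KM98}. By Zariski's main theorem,
$E=g^{-1}(W)$ and $E\to W$ has connected fibres. Since $W$ is smooth and the characteristic
is zero, $E\to W$ is a contraction.
\end{proof}

The next statement is local on $X$, and $X\to Z$ need not be projective.

\begin{proposition}\label{p-local}
Let $d\in\NN$, and assume $\cH(d-1)$. Let $X\to Z$ be a dominant morphism of varieties with
$\dim X-\dim Z\le d$. Let $(X,tS)$ be a $\QQ$-factorial klt pair, where $S$ is a prime
divisor and $t>0$ is rational. Then every subvariety $W\subsetneq S$ dominating $Z$
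satisfies
\[ t\cdot\nn(S/Z)\le C_{d-1}\cdot\nn(W/Z). \]
\end{proposition}

\begin{proof}
\emph{Step 1}.
Apply Lemma~\ref{l-plt} to $(X,tS)$ and $W$. Shrinking $X$ changes neither side of the
desired inequality. By adjunction, $(E,\Gamma_E)$ is klt and
\[ K_E+\Gamma_E\sim_\QQ g^*(K_X+\Gamma)|_E\sim_\QQ0/W. \]
So $(E,\Gamma_E)\to W$ is a log Calabi-Yau fibration. Its relative dimension is
$\dim X-1-\dim W\le d-1$.

Let $S_Y$ be the birational transform of $S$. It maps onto $S\supset W$, and
$E=g^{-1}(W)$. Hence some irreducible component $P$ of $S_Y\cap E$ maps onto $W$.
As $S_Y$ is $\QQ$-Cartier, $P$ is a prime divisor on $E$. Put $p=\coeff_P\Gamma_E$.

\medskip
\emph{Step 2}.
We claim that
\begin{equation}\label{e-count}
t\cdot\nn(S/Z)\le p\cdot\nn(P/Z).
\end{equation}
Denote geometric generic fibres over $Z$ by a bar. Passing to them is a localisation
followed by a separable algebraic extension of the base field, so it preserves
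coefficients and the plt property, and it commutes with taking the different.
Thus $(\ol Y,\ol E+\ol{\Gamma_Y})$ is plt, each of the $\nn(S/Z)$ components of $\ol{S_Y}$
has coefficient $\ge t$ in $\ol{\Gamma_Y}$, and each of the $\nn(P/Z)$ components of $\ol P$
has coefficient $p$ in the different.

Since $P\subset S_Y$ and $P$ dominates $Z$, some component of $\ol{S_Y}$ contains a
component of $\ol P$. By Galois transitivity, every component of $\ol{S_Y}$ does.
By \eqref{e-diff}, each component of $\ol P$ lies on at most $p/t$ components of
$\ol{S_Y}$. This proves \eqref{e-count}.

\medskip
\emph{Step 3}.
In particular $p>0$, so $P$ is a horizontal$/W$ component of $\Gamma_E$.
By $\cH(d-1)$ we have $p\cdot\nn(P/W)\le C_{d-1}$. Now \eqref{e-count} and
Lemma~\ref{l-tower} give
\[ t\cdot\nn(S/Z)\le p\cdot\nn(P/W)\cdot\nn(W/Z)\le C_{d-1}\cdot\nn(W/Z).\qedhere \]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
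\section{Subvarieties of bounded Stein degree on Fano fibrations}\label{s-global}

This section does not use the induction hypothesis. The constant $v_d$ is that of
Lemma~\ref{l-bab}.

\begin{proposition}\label{p-global}
Let $X\to Z$ be a contraction with $1\le\dim X-\dim Z\le d$. Let $(X,tS)$ be a
$\QQ$-factorial klt pair, where $S$ is a prime divisor and $t>0$ is rational.
Assume that $S$ and $-(K_X+tS)$ are ample$/Z$. Then at least one of the following holds:
\begin{enumerate}
\item $t\cdot\nn(S/Z)\le v_d$;
\item there is a subvariety $W\subsetneq S$ dominating $Z$ with $\nn(W/Z)\le2v_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1}.
We may assume that $Z$ is affine. The klt pair $(X,tS)$ has only finitely many exceptional
divisors of log discrepancy $<\frac12$ \cite[Proposition 2.36]{KM98}.
Let $\pi\colon Y\to X$ extract exactly these, as in Theorem~\ref{t-extract}, and write
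\[ K_Y+\Delta=\pi^*(K_X+tS),\qquad\Delta=tS_Y+\sum e_iE_i. \]
Here $S_Y$ is the birational transform of $S$, the $E_i$ are the exceptional divisors of
$\pi$, and $e_i>\frac12$. A prime divisor $G$ that is exceptional over $Y$ has not been
extracted, so
\[ a(G,Y,0)\ge a(G,Y,\Delta)=a(G,X,tS)\ge\tfrac12. \]
Hence $Y$ is $\frac12$-lc. Choose $0\le A\sim_\QQ-(K_X+tS)$ and put
$\Theta=\Delta+\pi^*A$. Then $0\le\Theta\sim_\QQ-K_Y$. As $\Theta$ has the horizontal$/Z$
component $S_Y$, the divisor $K_Y$ is not pseudo-effective$/Z$.

\medskip
\emph{Step 2}.
By Theorem~\ref{t-mfs}, an MMP$/Z$ on $K_Y$ ends with a Mori fibre space $Y'\to Z'$.
Denote pushdowns to $Y'$ by a prime. This MMP does not decrease log discrepancies
\cite[Lemma 3.38]{KM98}, so $Y'$ is $\frac12$-lc. Thus a general fibre $F$ of $Y'\to Z'$ is
a $\frac12$-lc Fano variety with $1\le\dim F\le d$, and $0\le\Theta'|_F\sim_\QQ-K_F$.

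The effective divisor $D=\pi^*S$ is big$/Z$. Since $Y\dashrightarrow Y'$ extracts no
divisors, $D'$ is big$/Z$, hence big$/Z'$. In particular $D'|_F\ne0$. So $D$ has a
component $E$ such that $E'$ is a horizontal$/Z'$ prime divisor.

Put $e=\coeff_E\Delta$. Each of the $\nn(E'/Z')$ components of $E'|_F$ has coefficient
$\ge e$ in $\Theta'|_F$. Moreover $\nn(Z'/Z)=1$, because $Z'\to Z$ is a contraction of
normal varieties. Lemmas~\ref{l-tower} and~\ref{l-bab} now give
\[ e\cdot\nn(E/Z)=e\cdot\nn(E'/Z)\le e\cdot\nn(E'/Z')\le v_d. \]

\medskip
\emph{Step 3}.
If $E=S_Y$, then $e=t$ and (1) holds. Otherwise $E$ is one of the $E_i$, so $e>\frac12$.
In this case $W=\pi(E)$ has codimension $\ge2$ in $X$ and dominates $Z$. It lies in $S$
because $E$ is a component of $\pi^*S$. By Lemma~\ref{l-tower},
$\nn(W/Z)\le\nn(E/Z)\le2v_d$, so (2) holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
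\section{Boundedness of Stein degree on log Calabi-Yau fibrations}\label{s-main}

\subsection{Proof of \texorpdfstring{$\cH(d)$}{H(d)}}
Define $C_0=1$ and $C_d=2v_dC_{d-1}$ for $d\ge1$.

\begin{proof}[Proof of Theorems~\ref{t-H} and~\ref{t-BQ}]
There are no horizontal divisors in relative dimension zero, so $\cH(0)$ holds.
Let $d\ge1$ and assume $\cH(d-1)$. Let $(X,B+\bM)\to Z$ and $S$ be as in
Theorem~\ref{t-H}, and put $b=\coeff_SB>0$.

\medskip
\emph{Step 1}.
By \S\ref{ss-gpairs}(1), we may assume that $X$ is $\QQ$-factorial and klt.
Then $(X,(B-bS)+\bM)$ is g-lc, and
\[ K_X+(B-bS)+\bM_X\sim_\RR-bS/Z \]
is not pseudo-effective$/Z$. By Theorem~\ref{t-mfs}, an MMP$/Z$ on this divisor ends with a
Mori fibre space $X'\to Z'$, where $X'$ is $\QQ$-factorial and klt. The pushdown $S'$ of
$S$ is ample$/Z'$, so it is nonzero and horizontal$/Z'$. As $\nn(Z'/Z)=1$,
Lemma~\ref{l-tower} gives
\[ \nn(S/Z)=\nn(S'/Z)\le\nn(S'/Z'). \]

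\medskip
\emph{Step 2}.
Let $B'$ be the pushdown of $B$, and fix a rational number $t$ with $0<t<b$.
By \S\ref{ss-gpairs}(2) and (3), the pair $(X',B')$ is lc, hence so is $(X',bS')$.
Since $X'$ is klt, $(X',tS')$ is klt. Moreover
\[ -(K_{X'}+tS')\sim_\RR(b-t)S'+(B'-bS')+\bM_{X'}/Z'. \]
The first term on the right is ample$/Z'$. The other two are pseudo-effective$/Z'$, hence
nef$/Z'$, because $X'\to Z'$ is a Mori fibre space. So $-(K_{X'}+tS')$ is ample$/Z'$.

\medskip
\emph{Step 3}.
Apply Proposition~\ref{p-global} to $(X',tS')\to Z'$. In case (1), we have
$t\cdot\nn(S'/Z')\le v_d\le C_d$. In case (2), Proposition~\ref{p-local} gives
\[ t\cdot\nn(S'/Z')\le C_{d-1}\cdot\nn(W/Z')\le2v_dC_{d-1}=C_d. \]
Letting $t$ tend to $b$, we obtain $b\cdot\sdeg(S^{\nor}/Z)=b\cdot\nn(S/Z)\le C_d$.
This proves Theorem~\ref{t-H}, and Theorem~\ref{t-BQ} follows.
\end{proof}

\subsection{Proof of \texorpdfstring{$\cV(d)$}{V(d)}}
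Recall that $X$ is \emph{of Fano type} over $Z$ if there is a klt pair $(X,\Delta)$ with
$-(K_X+\Delta)$ ample$/Z$. This subsection uses two more standard results.
\begin{itemize}
\item A variety of Fano type over $Z$ has a small $\QQ$-factorialisation, on which one can
run a terminating MMP$/Z$ on any divisor \cite[Corollaries 1.3.2, 1.4.3]{BCHM10}.
Both operations preserve the Fano type property; cf. \cite[\S2]{PS09}.
\item Let $(X,\Gamma)$ be lc, let $f\colon X\to Z$ be projective, and let $-(K_X+\Gamma)$ be
ample$/Z$. Then every minimal lc centre $W$ is normal, and $f_*\OO_X\to f_*\OO_W$ is
surjective \cite[Theorems 9.1, 11.1]{Fuj11}.
\end{itemize}
Step 2 below is a form of the theorem of Koll\'ar \cite{Kol07} and Hogadi--Xu \cite{HX09}
that a degeneration of Fano varieties contains a geometrically irreducible subvariety.
Such subvarieties are used to bound Stein degrees in \cite{JQ26}.

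\begin{proof}[Proof of Theorem~\ref{t-V}]
Write $f$ for $X\to Z$ and put $b=\coeff_SB$. We may shrink $Z$ around the generic point of
$T$, and we always keep it affine.

\medskip
\emph{Step 1}.
Take a small $\QQ$-factorialisation and run an MMP$/Z$ on $-S$. As $S$ is vertical$/Z$,
this ends with a minimal model. It does not contract $S$, because $S$ is positive on each
contracted ray. By \S\ref{ss-gpairs}(3), we may therefore assume that $X$ is
$\QQ$-factorial and $-S$ is nef$/Z$. Then $S=f^{-1}(T)$ as sets. Indeed, a connected fibre
that meets $S$ without lying in it would contain a curve $C$ with $S\cdot C>0$.

\medskip
\emph{Step 2}.
We find a subvariety $W\subseteq S$ dominating $T$ with $\nn(W/T)=1$.
Choose a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample$/Z$. Let $I$ be the ideal of $T$,
and let $c>0$ be the lc threshold of $I\OO_X$ with respect to $(X,\Delta)$ over the generic
point of $T$. Take an integer $m>c$, let $H_1,\dots,H_m$ be the divisors of general linear
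combinations of generators of $I$, and put
\[ \Gamma=\Delta+\frac cm\sum f^*H_j. \]
Apply Bertini's theorem on a log resolution of $(X,\Delta)$ and $I\OO_X$. It shows that,
after shrinking $Z$, the pair $(X,\Gamma)$ is lc but not klt, and all its lc centres have
image $T$. Let $W$ be a minimal one. Then $W\subseteq f^{-1}(T)=S$.
Since $-(K_X+\Gamma)$ is ample$/Z$, the variety $W$ is normal and $\OO_Z\to f_*\OO_W$ is
surjective. So $W\to T$ is a contraction, and $\nn(W/T)=1$.

\medskip
\emph{Step 3}.
If $W=S$, we are done, as $b\le1\le C_d$. Assume that $W\ne S$. Choose regular functions on
$Z$ that restrict to a transcendence basis of $K(T)$. They define a morphism
$Z\to Z_0=\mathbb A^{\dim T}$ such that $T\to Z_0$ is dominant and generically finite.
Then $X\to Z_0$ is dominant of relative dimension $d+1$.

For rational $0<t<b$, the pair $(X,tS)$ is klt, because $X$ is klt and $(X,B)$ is lc.
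Theorem~\ref{t-H} and Proposition~\ref{p-local} give
\[ t\cdot\nn(S/Z_0)\le C_d\cdot\nn(W/Z_0). \]
Divide by $\nn(T/Z_0)$ and use the equality case of Lemma~\ref{l-tower}. We get
$t\cdot\nn(S/T)\le C_d\cdot\nn(W/T)=C_d$. Now let $t$ tend to $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM10}
C. Birkar, P. Cascini, C. D. Hacon and J. McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bir19]{Bir19}
C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties},
Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[Bir21]{Bir21}
C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties},
Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[Bir22]{Bir22}
C. Birkar, \emph{Moduli of algebraic varieties}, arXiv:2211.11237.

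\bibitem[BQ25]{BQ25}
C. Birkar and S. Qu, \emph{Stein degree on log Calabi-Yau fibrations}, arXiv:2509.20948.

\bibitem[BQ26]{BQ26}
C. Birkar and S. Qu, \emph{Stein degree over fields of characteristic zero},
arXiv:2610.16205.

\bibitem[BZ16]{BZ16}
C. Birkar and D.-Q. Zhang,
\emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs},
Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

\bibitem[EGA]{EGA}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 2 and 3,
Publ. Math. IH\'ES \textbf{24} (1965) and \textbf{28} (1966).

\bibitem[Fuj11]{Fuj11}
O. Fujino, \emph{Fundamental theorems for the log minimal model program},
Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[HX09]{HX09}
A. Hogadi and C. Xu, \emph{Degenerations of rationally connected varieties},
Trans. Amer. Math. Soc. \textbf{361} (2009), 3931--3949.

\bibitem[JQ26]{JQ26}
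X. Jiang and S. Qu, \emph{Stein degree on birational log Calabi-Yau fibrations},
arXiv:2611.25501.

\bibitem[K+92]{K92}
J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds},
Ast\'erisque \textbf{211} (1992).

\bibitem[KM98]{KM98}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[Kol07]{Kol07}
J. Koll\'ar, \emph{A conjecture of Ax and degenerations of Fano varieties},
Israel J. Math. \textbf{162} (2007), 235--251.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Arithmetic Stein-degree bounds for log Calabi--Yau pairs},
preprint dated 25 September 2026, \url{https://github.com/openai/math}.

\bibitem[PS09]{PS09}
Yu. G. Prokhorov and V. V. Shokurov, \emph{Towards the second main theorem on complements},
J. Algebraic Geom. \textbf{18} (2009), 151--199.

\bibitem[Sho92]{Sho92}
V. V. Shokurov, \emph{3-fold log flips},
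Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 105--203.

\bibitem[Xu14]{Xu14}
C. Xu, \emph{Finiteness of algebraic fundamental groups},
Compos. Math. \textbf{150} (2014), 409--414.

\end{thebibliography}

\end{document}
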